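\documentclass{amsart}
\usepackage{amssymb, hyperref, fullpage}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\lrk}{L-rk}
\DeclareMathOperator{\arrk}{ar-rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\title{Hankel Index of Projected Varieties and Lorentzian Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

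\begin{document}

\begin{abstract}
The Hankel index of a real variety is the least rank of a positive semidefinite moment matrix that does not come from a measure on the variety. For outer projections of rational normal curves, Blekherman, Chen and Jung expressed it through the almost real rank of the center. We show that their formula needs a correction, and that the corrected formula holds far more generally. The Hankel index is two less than the \emph{Lorentzian rank} of the center for every isomorphic projection from a point of a variety of minimal degree, of a smooth del Pezzo variety of degree at least five, and of a linearly normal curve of any genus and large degree. For an arbitrary variety the formula holds in a range set by the Green--Lazarsfeld index, and this range is optimal. We also determine the Hankel index of every totally real variety of almost minimal degree.
\end{abstract}

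\maketitle

\section{Introduction}

Since Hilbert it has been known that nonnegative polynomials need not be sums of squares. By a Veronese embedding, the comparison in any degree becomes a comparison of quadrics on a real projective variety $X$. Throughout, varieties are nondegenerate, geometrically irreducible and \emph{totally real}, meaning that their real points are Zariski dense. Let $R(X)$ be the real homogeneous coordinate ring, and let
\[
\Sigma_X\subseteq P_X\subseteq R(X)_2
\]
be the cones of sums of squares and of nonnegative quadrics. They coincide exactly when $X$ has minimal degree, $\deg X=\codim X+1$ \cite[Theorem 1.1]{BSmV}.

The dual cone $P_X^\star$ is generated by evaluations at real points. The dual cone $\Sigma_X^\star$ consists of the functionals $\ell$ for which the form $f\mapsto\ell(f^2)$ on $R(X)_1$ is positive semidefinite (PSD). The rank of $\ell$ is the rank of this form.

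\begin{definition}[\cite{BSiV,BCJ}]
The \emph{Hankel index} $\eta(X)$ is the least rank of an element of $\Sigma_X^\star\setminus P_X^\star$. It is $\infty$ if there is no such element.
\end{definition}

The \emph{Green--Lazarsfeld index} $\alpha(X)$ is the supremum of the $k\ge0$ such that the $i$-th module in the minimal free resolution of $I(X)$ is generated in degree $i+2$ for $0\le i<k$. Blekherman, Sinn and Velasco \cite{BSiV} proved that $\eta(X)\ge\alpha(X)+1$. They also showed that $\eta(X)=\codim X$ if $X$ is arithmetically Cohen--Macaulay (ACM) of almost minimal degree, $\deg X=\codim X+2$. Such an $X$ is called a del Pezzo variety.

The simplest non-ACM varieties of almost minimal degree are the projections $X=\pi_p(C_d)$ of the rational normal curve from a point. Here $\alpha(X)+3$ is the complex border rank of $p$, by Park \cite{Park}. See Han and Park \cite{HP} for elliptic curves, and for the failure of this pattern on scrolls. Blekherman, Chen and Jung \cite[Theorem 1.2]{BCJ} state that $\eta(X)=\arrk(p)-2$ when $p$ is outside the third secant variety $C_d^3$. Their \emph{almost real rank} $\arrk(p)$ is the least degree of a divisor whose span contains $p$ and which consists of simple real points and at most one conjugate pair or double point.

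That statement has exceptions. In Section~\ref{sec:example} we give, for every $d\ge7$, a center with $\eta(X)=2$ and $\arrk(p)=d-2$. The right invariant is defined by a signature. We call a finite real scheme $\Spec A$ \emph{Lorentzian} if, for some functional $\lambda$ on $A$, the form $\lambda(ab)$ is nondegenerate with at most one negative eigenvalue. The \emph{Lorentzian rank} $\lrk_Y(p)$ is the least length of a Lorentzian subscheme of $Y$ whose span contains $p$. We write $Y^2$ for the union of the spans of the complex subschemes of $Y$ of length at most two. For smooth $Y$ this is the secant variety.

\begin{theorem}\label{thm:main}
Let $Y\subseteq\PP^n$ be a variety with $\alpha(Y)\ge2$, let $p\notin Y^2$ be a real point, and let $X=\pi_p(Y)$. Then
\begin{equation}\label{eq:bounds}
\min\{\lrk_Y(p),\ \alpha(Y)+1\}-2\ \le\ \eta(X)\ \le\ \lrk_Y(p)-2 .
\end{equation}
Moreover, the equality
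\begin{equation}\label{eq:formula}
\eta(X)=\lrk_Y(p)-2
\end{equation}
holds for every such $p$ in each of the following cases:
\begin{enumerate}
\item[(a)] $Y$ has minimal degree;
\item[(b)] $Y$ is a smooth del Pezzo variety, for instance an elliptic normal curve;
\item[(c)] $Y$ is a smooth curve $C$ of any genus, embedded by a complete linear system of degree at least a constant $d_0(C)$.
\end{enumerate}
\end{theorem}

For $Y=C_d$ this confirms the formula of \cite{BCJ} outside an explicit set of centers and corrects it on that set (Proposition~\ref{prop:compare}). For scrolls we also treat centers in $Y^2$. Together with the ACM case of \cite{BSiV}, this gives the Hankel index of every variety of almost minimal degree, in every dimension (Theorem~\ref{thm:amd}).

The formula \eqref{eq:formula} does not hold for all $Y$ and $p$. By \eqref{eq:bounds} it holds when $\lrk_Y(p)\le\alpha(Y)+1$, and for every finite value $\alpha(Y)\ge2$ it can fail when $\lrk_Y(p)=\alpha(Y)+2$ (Example~\ref{ex:sharp}). The constant $d_0(C)$ cannot be bounded in terms of the genus (Example~\ref{ex:oval}), and our proof gives no explicit value for it.

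The upper bound in \eqref{eq:bounds} extends the constructions from dependent points in \cite{Ble,BSmV,BSiV,BCJ}. For the lower bound we replace the apolarity of binary forms by the restriction theorems of Eisenbud, Green, Hulek and Popescu \cite{EGHP}. Case (c) is the hardest. It needs a bound on Lorentzian rank that is uniform in $p$, which we obtain from Scheiderer's theorem on totally real divisors \cite{Sch} and a de Finetti argument.

Sections~\ref{sec:ranks} and~\ref{sec:quadrics} classify Lorentzian schemes and relate them to quadrics. Section~\ref{sec:example} contains the counterexample. The two inequalities in \eqref{eq:bounds} are proved in Sections~\ref{sec:construction} and~\ref{sec:lower}. Section~\ref{sec:amd} treats almost minimal degree, and Section~\ref{sec:max} proves (b) and (c).

\section{Lorentzian schemes and ranks}\label{sec:ranks}

We regard points of $\PP^n$ as functionals on linear forms. The span $\langle Z\rangle$ of a subscheme $Z$ consists of the functionals that kill the linear forms vanishing on $Z$. We use the same symbol for this vector space and for its projectivization.

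\subsection{Lorentzian algebras}
Let $A\ne0$ be a finite-dimensional commutative $\RR$-algebra. A functional $\lambda\in A^*$ is \emph{nondegenerate} if the form $\lambda(ab)$ is. Equivalently, $\lambda$ kills no nonzero ideal. For $m\ge0$ let $B_m$ be the algebra with basis $1,e_1,\dots,e_m,\sigma$ and relations
\[
e_ie_j=\delta_{ij}\sigma,\qquad e_i\sigma=\sigma^2=0 .
\]
Thus $B_0=\RR[t]/(t^2)$ and $B_1=\RR[t]/(t^3)$.

\begin{proposition}\label{prop:classify}
The scheme $\Spec A$ is Lorentzian if and only if $A\cong\RR^k\times B$, where $k\ge0$ and $B$ is $\RR$, $\CC$ or some $B_m$. In this case $A$ has a nondegenerate functional whose form has exactly one negative eigenvalue.
\end{proposition}

\begin{proof}
On $B$ take minus the identity, the real part, or the coefficient of $\sigma$, respectively. Adding the sum of the coordinates on $\RR^k$ gives a functional as required.

Conversely, let $\lambda$ be nondegenerate with at most one negative eigenvalue. The local factors of $A$ are mutually orthogonal. A factor with residue field $\CC$ is a $\CC$-algebra, and multiplication by $i$ reverses the sign of the form. Half of its eigenvalues are therefore negative, so the factor is $\CC$.

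Let $B$ be a factor with residue field $\RR$ and maximal ideal $\mathfrak m\ne0$. Then $\mathfrak m^\perp\subseteq B$ is a one-dimensional ideal $\RR\sigma\subseteq\mathfrak m$, and we may assume $\lambda(\sigma)=1$. As $\sigma$ is isotropic, $B$ has a negative eigenvalue, and the form on $\sigma^\perp/\RR\sigma=\mathfrak m/\RR\sigma$ is positive definite. Elements of $\mathfrak m$ act on this quotient by self-adjoint nilpotent operators, hence by zero. So $ab=\lambda(ab)\sigma$ for $a,b\in\mathfrak m$, and an orthonormal basis of the quotient gives $B\cong B_m$.

Every factor other than $\RR$ contributes a negative eigenvalue, so there is at most one such factor.
\end{proof}

\begin{remark}\label{rem:curves}
On a smooth curve, a Lorentzian divisor consists of simple real points and at most one conjugate pair, double real point or \emph{triple} real point. Equivalently, a real effective divisor of degree $r$ is Lorentzian if and only if it has at least $r-2$ real points of odd multiplicity. We call a nonzero binary form Lorentzian if its divisor is.
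\end{remark}

\subsection{Scrolls and apolarity}\label{ssec:scrolls}
Let $\cE=\bigoplus_{i=1}^k\cO(a_i)$ on $\PP^1$ with all $a_i\ge1$, and let $Y=\PP(\cE)$ be the smooth rational normal scroll with $R(Y)_1=H^0(\cE)$. A point $p$ is a tuple of binary forms $F_i$ of degrees $a_i$, acting by $p(f_1,\dots,f_k)=\sum f_i(\partial)F_i$. Put
\[
p^\perp=\{h\in\RR[x,y]\mid h(\partial)F_i=0\text{ for all }i\}.
\]
A form $h$ of degree $r$ lies in $p^\perp$ if and only if $p$ kills $h\cdot H^0(\cE(-r))$.

\begin{lemma}\label{lem:scroll}
The rank $\lrk_Y(p)$ is the least degree of a Lorentzian form in $p^\perp$. Also, $p\in Y$ (resp.\ $p\in Y^2$) if and only if $p^\perp$ contains a nonzero form of degree $1$ (resp.\ $2$).
\end{lemma}

\begin{proof}
Suppose $p\in\langle Z\rangle$ with $Z=\Spec A\subseteq Y$ finite. The equation $h$ of the image of $Z$ in $\PP^1$ lies in $p^\perp$. In a suitable affine coordinate $t$ it is the minimal polynomial of $t\in A$, so $\deg h\le\dim A$. If $A=\RR^k\times B$ is Lorentzian, the minimal polynomial of $t$ on $B$ has degree at most $2$ or is the cube of a linear form. Hence $h$ is Lorentzian.

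Conversely, let $h\in p^\perp$ be a nonzero form, let $\Spec A=V(h)$, and fix a nondegenerate $\lambda\in A^*$. Then $p$ is induced by a functional on $\cE\otimes A$. This functional equals $\lambda\circ\phi$ for an $A$-linear map $\phi:\cE\otimes A\to A$. The image of $\phi$ is a principal ideal, so it is isomorphic to $\cO_{V(h')}$ for a divisor $h'$ of $h$. The surjection $\cE\to\cO_{V(h')}$ lifts $V(h')$ to a subscheme of $Y$ whose span contains $p$. If $h$ is Lorentzian, so is $h'$.

The same two constructions over $\CC$ prove the second assertion.
\end{proof}

For $Y=C_d$ the ideal $p^\perp$ is generated by two coprime forms $F_\perp,F^\circ$ of degrees $d_1\le d_2$, where $d_1+d_2=d+2$. The almost real forms of \cite{BCJ} are the Lorentzian forms without a triple root.

\begin{proposition}\label{prop:compare}
If $d_1<d_2$ and $F_\perp$ is Lorentzian with a triple root, then $\lrk_{C_d}(p)=d_1$ and $\arrk(p)=d_2$. In all other cases the two ranks agree.
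\end{proposition}

\begin{proof}
In degrees below $d_2$, every element of $p^\perp$ is a multiple of $F_\perp$, and both properties pass to real factors. In a degree $r\ge d_2$ the system $p^\perp_r$ has no basepoints, so its squarefree members are dense. A squarefree form near a Lorentzian form has at least $r-2$ real roots and is almost real. Finally, a Lorentzian form remains Lorentzian after multiplication by a general real linear form. These observations give both claims.
\end{proof}

\begin{remark}\label{rem:unique}
On $\nu_d(\PP^m)$, and in particular on $C_d$, every subscheme of length at most $d+1$ is linearly independent. So $\langle Z\rangle\cap\langle Z'\rangle=\langle Z\cap Z'\rangle$ whenever the lengths of $Z$ and $Z'$ add up to at most $d+1$.
\end{remark}

\section{From finite schemes to quadrics}\label{sec:quadrics}

For $\ell\in R(X)_2^*$, view the form $\ell(fg)$ as a map $R(X)_1\to R(X)_1^*$, and let $\Pi_X(\ell)$ be the projectivization of its image. This linear space is cut out by the kernel of the form. We call $\ell$ \emph{basepoint-free} if $\Pi_X(\ell)\cap X$ has no complex points.

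\subsection{Kernels of rays}
The following facts are standard; see \cite{Ble,BSiV}.

\begin{lemma}\label{lem:bpf}
The index $\eta(X)$ is the least rank of a nonzero basepoint-free element of $\Sigma_X^\star$.
\end{lemma}

\begin{proof}
If $\ell$ is a positive combination of evaluations, the points involved lie in $\Pi_X(\ell)$. So a nonzero basepoint-free $\ell$ is not in $P_X^\star$.

Conversely, an element of $\Sigma_X^\star\setminus P_X^\star$ is a sum of extreme rays of no larger rank, and one of them, say $\ell$, is outside $P_X^\star$. Suppose $z\in\Pi_X(\ell)\cap X(\CC)$. The real and imaginary parts of $\ev_z$ have kernels containing that of $\ell$. Adding small multiples of them to $\ell$ keeps it PSD, so by extremality both are multiples of $\ell$. Then $\Pi_X(\ell)=\{z\}$, the point $z$ is real, and $\ell\in P_X^\star$. This is a contradiction.
\end{proof}

\subsection{Functionals of small rank}
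Let $Z=\Spec A$ be a finite real subscheme of $Y$. Dehomogenizing by a real linear form that vanishes nowhere on $Z$ gives a surjection $\rho:R(Y)\to A$.

\begin{lemma}\label{lem:support}
Let $\ell\in R(Y)_2^*$ have rank $r$ with $1\le r\le\alpha(Y)$. Suppose that the scheme $Z=\Pi_Y(\ell)\cap Y$ is finite or empty. Then $Z=\Spec A$ has length $r$ and spans $\Pi_Y(\ell)$. Moreover $\rho(R(Y)_1)=A$, and $\ell=\lambda\circ\rho$ for a nondegenerate $\lambda\in A^*$.
\end{lemma}

\begin{proof}
Put $\Pi=\Pi_Y(\ell)\cong\PP^{r-1}$. By \cite[Theorems 1.1 and 1.2]{EGHP}, $Z$ has length at most $r$, and every quadric on $\Pi$ containing $Z$ is the restriction of a quadric containing $Y$. We recall the argument, which also covers $Z=\emptyset$. Restrict the minimal resolution of $\mathcal I_Y$ to $\Pi$. This gives a complex $\mathcal G_\bullet\to\mathcal I_{Z,\Pi}$ that is surjective at the end and exact away from $Z$. For $i\le r-1$ the term $\mathcal G_i$ is a sum of copies of $\cO_\Pi(-i-2)$. Hence $H^i(\mathcal G_i(2))=H^i(\mathcal G_{i-1}(1))=0$ for all $i\ge1$. The homology sheaves have no higher cohomology, so $H^0(\mathcal G_0(2))\to H^0(\mathcal I_{Z,\Pi}(2))$ is onto and $H^1(\mathcal I_{Z,\Pi}(1))=0$.

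Now $\ell$ kills $I(Y)_2$ and $I(\Pi)_2$, whose sum is $I(Z)_2$. So $\ell=\lambda\circ\rho$ for some $\lambda\in A^*$. It follows that $r\le\dim\rho(R(Y)_1)\le\dim A\le r$, and all the assertions follow from equality here.
\end{proof}

\subsection{Projections}\label{ssec:proj}
Let $Y$, $p$ and $X$ be as in Theorem~\ref{thm:main}. Put $U=R(Y)_1$ and $V=\ker p$. Then $R(X)$ is the subring of $R(Y)$ generated by the hyperplane $V\subset U$. Since $p\notin Y^2$, the projection $Y\to X$ is an isomorphism over $\RR$.

\begin{corollary}\label{cor:same}
We have $R(X)_2=R(Y)_2$ and $P_X=P_Y$.
\end{corollary}

\begin{proof}
Suppose that $0\ne\ell\in R(Y)_2^*$ kills $R(X)_2$. Its quadratic form vanishes on $V$, so it is the product of $p$ and another functional. Thus $\ell$ has rank at most $2$ and $p\in\Pi_Y(\ell)$. As $p\notin Y$, the point or line $\Pi_Y(\ell)$ meets $Y$ in at most finitely many points. Lemma~\ref{lem:support} gives $p\in Y^2$, a contradiction. The second claim follows because $Y(\RR)\to X(\RR)$ is bijective.
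\end{proof}

\section{A binomial example}\label{sec:example}

\begin{example}\label{ex:triple}
Let $d\ge7$. Identify $R(C_d)_j$ with the polynomials in $t$ of degree at most $jd$, and write $f_i$ for the coefficient of $t^i$ in $f$. Take $p(f)=f_2-f_d$, which corresponds to the binary form
\[
\tbinom d2x^{d-2}y^2-y^d .
\]
The point $p$ lies in the span of $Z=3\cdot[0]+[\infty]$ and of no proper subscheme of $Z$. By Remark~\ref{rem:unique}, every divisor of degree at most $d-3$ whose span contains $p$ contains $Z$. Hence $p\notin C_d^3$, and Proposition~\ref{prop:compare} gives $\lrk_{C_d}(p)=4$ and $\arrk(p)=d-2$.

Define $\ell(G)=G_0+G_2+G_{2d}$. For $f\in V$, that is for $f_2=f_d$, we have
\[
\ell(f^2)=f_0^2+2f_0f_2+f_1^2+f_d^2=(f_0+f_2)^2+f_1^2 .
\]
So $\ell\in\Sigma_X^\star$ has rank $2$. Its kernel contains $1-t^2-t^d$ and $t^3$, which have no common zero on $\PP^1$. Therefore $\eta(X)\le2$, with equality by Theorem~\ref{thm:main}. The formula of \cite{BCJ} would give $d-4$.
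\end{example}

The discrepancy comes from the step in the proof of \cite[Theorem 6.1]{BCJ} that excludes triple roots. The matrix used there for a second derivative omits the last term of $(f^2)''=2ff''+2(f')^2$. In the example this is the term $f_1^2$.

\begin{remark}
In higher dimension all the algebras $B_m$ are needed. Let $Y=\nu_d(\PP^m)$ with $d\ge2m+3$, so that $\alpha(Y)\ge d$ by \cite{Green}. Let $p$ be the Laplacian at the origin of an affine chart. It is a nondegenerate functional on a copy of $\Spec B_m$. By Remark~\ref{rem:unique}, no other subscheme of length at most $m+2$ has $p$ in its span. Theorem~\ref{thm:main} gives $\eta(X)=m$.
\end{remark}

\section{Construction of rays in \texorpdfstring{$\Sigma_X^\star$}{the dual cone}}\label{sec:construction}

We keep the notation of Section~\ref{ssec:proj}. Let $Z=\Spec A\subseteq Y$ be a Lorentzian scheme of length $r=\lrk_Y(p)$ with $p\in\langle Z\rangle$. Since $p\notin Y^2$, we have $r\ge3$. Choose $\mu\in A^*$ with $p=\mu\circ\rho$ on $U$.

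\begin{lemma}\label{lem:minimal}
Every such $\mu$ is nondegenerate, and $\rho(U)=A$.
\end{lemma}

\begin{proof}
Write $A=\RR^k\times B$ as in Proposition~\ref{prop:classify}. Its minimal ideals are the factors that are fields, and $\RR\sigma$ if $B=B_m$. If $\mu$ kills a field factor, we can drop that factor from $Z$. If $\mu$ kills $\sigma$, let $I$ be the kernel of $\mu$ on the maximal ideal of $B_m$. This is a nonzero ideal, and we can replace $B_m$ by $B_m/I$, which is $\RR$ or $B_0$. Either way we get a shorter Lorentzian scheme with $p$ in its span. So $\mu$ is nondegenerate.

Suppose that $\mu'\in A^*$ kills $\rho(U)$. By the first part, $\mu+c\mu'$ is nondegenerate for all $c\in\RR$. This forces $\mu'$ to kill every one-dimensional ideal, so $\mu'$ factors through $0$, $\CC$ or $B_m/(\sigma)$. In these algebras every subspace containing $1$ is a subalgebra. As $\rho(U)$ contains $1$ and generates $A$, it maps onto the quotient. Hence $\mu'=0$.
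\end{proof}

\begin{theorem}\label{thm:upper}
We have $\eta(X)\le\lrk_Y(p)-2$.
\end{theorem}

\begin{proof}
Choose $\lambda_0\in A^*$ of signature $(r-1,1)$. By Lemma~\ref{lem:minimal} there is a unit $u$ with $\mu(f)=\lambda_0(uf)$ for all $f\in A$. Since $r\ge3$, the real null cone of $\lambda_0$ is not contained in a finite union of proper subspaces. In particular it is not contained in the union of the maximal ideals, so there is a unit $w$ with $\lambda_0(w^2)=0$. Put
\[
c=u/w,\qquad a=w/c,\qquad \lambda(f)=\lambda_0(c^2f).
\]
Multiplication by $c$ identifies the forms of $\lambda$ and $\lambda_0$, so $\lambda$ has signature $(r-1,1)$. Moreover $\lambda(af)=\mu(f)$ and $\lambda(a^2)=0$.

Let $\ell=\lambda\circ\rho$ on $R(Y)_2=R(X)_2$. By Lemma~\ref{lem:minimal}, $\rho(V)=\ker\mu$ is the orthogonal complement of the null vector $a$. The form is PSD of rank $r-2$ on this complement, so $\ell\in\Sigma_X^\star$ has rank $r-2$. Since $\rho(U)=A$, there is an $f\in U$ with $\ell(f^2)<0$. But $f^2\in P_Y=P_X$ by Corollary~\ref{cor:same}. Hence $\ell\notin P_X^\star$.
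\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
In the setting of Section~\ref{ssec:proj}, we have $\eta(X)+2\ge\min\{\lrk_Y(p),\alpha(Y)+1\}$.
\end{theorem}

\begin{proof}
We may assume $\eta(X)+2\le\alpha(Y)$. By Lemma~\ref{lem:bpf}, there is a basepoint-free $\ell\in\Sigma_X^\star$ of rank $\eta(X)$. Regard it as a functional on $R(Y)_2$, with form $Q:U\to U^*$. The restriction of $Q$ to the hyperplane $V$ is PSD of rank $\eta(X)$. So $Q$ has at most one negative eigenvalue, and its rank $r$ is at most $\eta(X)+2$.

The subspace $Q(V)$ has codimension at most one in $Q(U)$, and its image in $V^*=U^*/\RR p$ is the cone over $\Pi_X(\ell)$. A point of $Y$ in $\PP(Q(V))$ would therefore project to a basepoint of $\ell$. Hence
\[
Y\cap\PP(Q(V))=\emptyset .
\]
It follows that $Z=Y\cap\PP(Q(U))$ has no component of positive dimension. By Lemma~\ref{lem:support}, $Z$ is a Lorentzian scheme of length $r$ that spans $\PP(Q(U))$.

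In particular $Z\ne\emptyset$, so $Q(V)\ne Q(U)$. This means that $\ker Q\subseteq V$, or equivalently $p\in Q(U)=\langle Z\rangle$. Thus $\lrk_Y(p)\le r\le\eta(X)+2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove \eqref{eq:bounds}. Varieties of minimal degree have $\alpha(Y)=\infty$, so Theorem~\ref{thm:main}(a) follows. The next example shows that $\alpha(Y)+1$ cannot be replaced by anything larger.

\begin{example}\label{ex:sharp}
Let $r\ge5$ and $d\ge2r$. Choose distinct reals $t_1,\dots,t_{r-2}\ne\pm1$ with mean $0$ and mean square $1$, and put $t_{r-1}=-1$, $t_r=1$. With $w_1=\dots=w_{r-2}=1$ and $w_{r-1}=w_r=-(r-2)/2$ we have
\begin{equation}\label{eq:moments}
\sum w_i=\sum w_it_i=\sum w_it_i^2=0 .
\end{equation}
On $R(C_d)_1$ put $p_0=\sum\ev_{t_i}$ and $p_1=\sum t_i\ev_{t_i}$. Let $Y=\pi_{p_0}(C_d)$, and let $p$ be the image of $p_1$. The border rank of $p_0$ is $r$, so $\alpha(Y)=r-3$ by \cite[Theorem 1.1]{Park}. For $c\in\CC$ the functional $p_1-cp_0$ involves at least $r-1$ of the $t_i$, and exactly $r-1$ for $c=1$. By Remark~\ref{rem:unique}, $p\notin Y^2$ and $\lrk_Y(p)=r-1=\alpha(Y)+2$.

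The functional $\ell=\sum w_i^{-1}\ev_{t_i}$ on quadrics gives a form of signature $(r-2,2)$ on the space $\RR^r$ of values at the $t_i$. By \eqref{eq:moments}, the vectors $(w_i)$ and $(w_it_i)$ span a totally isotropic plane. The image of $R(Y)_1$ in $\RR^r$ is the orthogonal complement of the first vector, and the image of $R(X)_1$ is that of the plane. So $\ell$ is indefinite on $R(Y)_1$ and PSD of rank $r-4$ on $R(X)_1$. By Corollary~\ref{cor:same} and \eqref{eq:bounds},
\[
\eta(X)=r-4=\alpha(Y)-1=\lrk_Y(p)-3 .
\]
\end{example}

\section{Varieties of almost minimal degree}\label{sec:amd}

Let $Y=\PP(\cE)$ be a smooth scroll of degree at least $3$, as in Section~\ref{ssec:scrolls}, and let $p\in Y^2\setminus Y$ be real. By Serre duality $p$ is the class of an extension
\[
0\longrightarrow\cO(-2)\xrightarrow{\ s\ }\cF\longrightarrow\cE\longrightarrow0,
\]
and $H^0(\cF)=\ker p$. Write $\cF=\bigoplus_{i=0}^k\cO(b_i)$. The $b_i$ can be read off from catalecticant ranks, since $H^0(\cF(-j))$ for $j\ge0$ is the kernel of $(f_i)\mapsto\sum f_i(\partial)F_i$ on $H^0(\cE(-j))$.

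A form $h:\cO(-2)\to\cO(j)$ extends to $\cF$ if and only if $h\in p^\perp$. For $j\le0$ there is no nonzero map $\cE\to\cO(j)$. So Lemma~\ref{lem:scroll} shows that all $b_i\ge0$ and that some $b_i=0$. Some $b_i$ is positive, because $\sum b_i=\deg Y-2$. Let $b(p)$ be the least positive $b_i$.

\begin{proposition}\label{prop:singular}
For $X=\pi_p(Y)$ we have $\eta(X)=b(p)$.
\end{proposition}

\begin{proof}
Put $b=b(p)$, and number the summands so that $b_0=0$ and $b_1=b$. Let $z_0,\dots,z_k$ be the corresponding fiber coordinates on $\PP(\cF)$. Then $Y\subset\PP(\cF)$ is the divisor $s=\sum s_iz_i=0$, where $\deg s_i=b_i+2$ and $s_0\ne0$. The sections of $\cF$ map $\PP(\cF)$ onto a scroll $S\supset X$, which is a cone; compare \cite[Theorem 1.4]{BS}. The quadrics on $S$ that vanish on $X$ form the space $s\cdot H^0(\cF(-2))$.

For the upper bound, choose distinct reals $t_1,\dots,t_b$ at which $s_0$ does not vanish. By interpolation there is a form $u$ of degree $b$ with
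\[
(us_0+s_1)(t_j)=\prod_{i\ne j}(t_j-t_i)^{-1}\qquad(1\le j\le b).
\]
Let $\ell$ be the sum of the evaluations at the $b$ points $t=t_j$, $z=(u(t_j),1,0,\dots,0)$. For $f\in H^0(\cF(-2))$, the number $\ell(sf)$ is a divided difference at $b$ nodes of a polynomial of degree at most $b-2$, so it is zero. Thus $\ell\in\Sigma_X^\star$. Its kernel contains $z_0-uz_1$, the form $z_1\prod(t-t_j)$, and all multiples of $z_2,\dots,z_k$. The common zeros of these on $\PP(\cF)$ are the $b$ chosen points, where $s\ne0$. So $\ell$ is basepoint-free on $X$, and $\eta(X)\le b$.

For the lower bound, let $0\ne\ell\in\Sigma_X^\star$ be basepoint-free of rank $m$. Since $S$ has minimal degree, $\ell\in\Sigma_S^\star=P_S^\star$. Take an evaluation that occurs in $\ell$, and subtract the largest multiple of it that keeps $\ell$ PSD. This lowers the rank by one. Repeating the step writes $\ell$ as a sum of evaluations at $m$ real points of $S\cap\Pi_X(\ell)$.

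The vertex of $S$ lies in $X$, because $s$ restricts to a section of $\cO(2)$ on the curve over each vertex point. So the $m$ points lift uniquely to $\PP(\cF)\setminus Y$. They lie over distinct points $t_1,\dots,t_m$ of $\PP^1$, since every line in a ruling of $S$ meets $X$. At the first point some $z_i$ with $b_i\ge b$ is nonzero. If $m<b$, there is a form $h$ of degree $b_i-2$ that vanishes at $t_2,\dots,t_m$ but not at $t_1$. Then $\ell(shz_i)\ne0$, although $shz_i$ vanishes on $X$. Hence $m\ge b$.
\end{proof}

A cone $X$ has the same Hankel index as its base $X_0$. Indeed, a basepoint-free element of $\Sigma_{X_0}^\star$ remains basepoint-free on $X$. In the other direction, a nonzero basepoint-free $\ell\in\Sigma_X^\star$ restricts to one on $R(X_0)\subset R(X)$, because $\Pi_X(\ell)$ misses the vertex and its projection from the vertex misses $X_0$. So the next theorem covers all varieties of almost minimal degree.

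\begin{theorem}\label{thm:amd}
Let $X$ be a variety of almost minimal degree that is not a cone. If $X$ is ACM, then $\eta(X)=\codim X$. Otherwise $X=\pi_p(Y)$ for a smooth variety $Y$ of minimal degree and a real point $p\notin Y$, and one of the following holds:
\begin{enumerate}
\item $X$ is smooth and $\eta(X)=\lrk_Y(p)-2$;
\item $X$ is singular, $Y$ is a scroll, and $\eta(X)=b(p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ACM case is \cite[Theorem 28]{BSiV}, and is immediate for cubic hypersurfaces. Otherwise, by \cite[Theorems 1.2 and 1.3]{BS}, $X$ is the projection of a variety $Y$ of minimal degree from a point $p\notin Y$, and $Y\to X$ is the normalization. As $Y$ is linearly normal, $Y$ and $p$ are defined over $\RR$, and $Y$ is totally real. It has degree at least $3$ and is not a cone, so it is the Veronese surface or a smooth scroll. The ruling of such a scroll is unique, hence real, and its base has a real point. So the scroll has the form $\PP(\cE)$ over $\RR$.

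The variety $X$ is smooth exactly when $p\notin Y^2$, and then Theorem~\ref{thm:main}(a) applies. If $Y$ is the Veronese surface and $p\in Y^2$, the secants through $p$ fill a plane, and $X$ is ACM by \cite[Theorem 1.1]{BS}. The remaining case is Proposition~\ref{prop:singular}.
\end{proof}

\section{Maximal Lorentzian rank}\label{sec:max}

By \eqref{eq:bounds}, parts (b) and (c) of Theorem~\ref{thm:main} follow once every center has Lorentzian rank at most $\alpha(Y)+1$. Green's theorem \cite{Green} gives $\alpha(Y)\ge d-2g-1$ for a smooth linearly normal curve of genus $g$ and degree $d\ge2g+1$, with equality for $g=1$. A smooth del Pezzo variety of degree $d$ has the Betti numbers of its elliptic curve sections, so $\alpha(Y)=d-3$. Thus (b) and (c) are consequences of the next two results.

\begin{proposition}\label{prop:elliptic}
Let $Y$ be a smooth del Pezzo variety of degree $d\ge5$. Then $\lrk_Y(p)\le d-2$ for every real point $p$.
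\end{proposition}

\begin{proof}
We may assume $p\notin Y$. By Bertini's theorem, some real linear space through $p$ cuts $Y$ in an elliptic normal curve with real points. So we may assume that $Y$ is such a curve, embedded by $L$. Let $A$ be a real line bundle of degree $2$. The sections $s\in H^0(L-A)$ with $p(s\cdot H^0(A))=0$ contain a subspace $W$ of dimension $d-4$.

Take a real point at which the Wronskian of $W$ is nonzero. On a small interval around it, no nonzero element of $W$ has more than $d-5$ zeros, counted with multiplicity. A nonzero $s\in W$ vanishing at $d-5$ points of the interval therefore has simple zeros there. Its divisor $Z$ has degree $d-2$, so by parity it has at least $d-4$ real points of odd multiplicity. Thus $Z$ is Lorentzian by Remark~\ref{rem:curves}, and $p\in\langle Z\rangle$.
\end{proof}

\begin{theorem}\label{thm:maxrank}
Let $C$ be a smooth real curve of genus $g$ with real points. There is a $d_0(C)$ such that, for every embedding of $C$ by a complete real linear system of degree $d\ge d_0(C)$, every real point $p$ satisfies $\lrk_C(p)\le d-2g$.
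\end{theorem}

For complex rank the same bound is due to Comas; see the introduction of \cite{Com}. We first prove a bound that is weaker by two. We then improve it near points of $C$ and near secants through conjugate pairs. Finally, we bring an arbitrary $p$ close to such a position by projecting from real points.

\subsection{Decompositions}
All line bundles are real, and we write them additively. A real section is \emph{split} if its zeros are real and simple. Split sections form an open set.

By Scheiderer \cite[Section 2]{Sch}, every divisor of sufficiently large degree on $C$ is linearly equivalent to a sum of real points. It follows that there is an $n_0$ such that every $L$ of degree at least $n_0$ has a split section. To see this, take a nonspecial sum $D_0$ of $g$ distinct real points, and write $L-D_0\sim D_1$ with $D_1$ a sum of real points. The Abel--Jacobi map is a local diffeomorphism at $D_0$. So any small real motion of the points of $D_1$ can be compensated by moving those of $D_0$. The resulting divisors form a subset of $|L|$ of full dimension, which contains a reduced divisor.

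From now on $L$ and $M$ have degree at least $e_0=\max\{n_0+2g,\,4g+5\}$. For $p\in H^0(L)^*$ and an effective divisor $D$, write $p|_{L-D}$ for the restriction to $H^0(L-D)$. It vanishes exactly when $p\in\langle D\rangle$. A \emph{decomposition of length $r$} of $p$ is an expression
\[
p=\sum_{z\in Z}\xi_z ,
\]
where $Z$ is a reduced Lorentzian divisor of degree $r$, each $\xi_z$ is a nonzero multiple of $\ev_z$, and $\xi_{\bar z}=\overline{\xi_z}$. For $k\le2g$, let $\cD_k(L)$ be the set of functionals with a decomposition of length exactly $\deg L-k$.

The tuples $(\xi_z)$ form a real manifold, and the differential of the sum map has image $\langle2Z\rangle$. For $r\ge\deg L-2g$ we have $2r-4>\deg L$. So the sum map is a submersion, even when one real term or the conjugate pair of terms is held fixed. Consequently $\cD_k(L)$ is open. Also, any one point or pair can be moved slightly without changing the sum, so decompositions can be chosen to avoid a given finite set. Applying this to $p-\delta\ev_y$, with $y$ real and $\delta\neq0$ small, shows that $\cD_k(L)\subseteq\cD_{k-1}(L)$.

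\begin{lemma}\label{lem:residue}
Every $p\in H^0(L)^*$, including $0$, has a decomposition of length $\deg L-2g+2$ that uses only real points.
\end{lemma}

\begin{proof}
Let $s$ be a split section of $L-K_C$. The residue theorem for the differentials $f/s$, $f\in H^0(L)$, gives such a decomposition of $0$. Since the sum map is a submersion, all small $p$ have one. Scaling gives one for every $p$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $D$ be a sum of real points with $\deg(L-D)\ge e_0$. If $p|_{L-D}\in\cD_k(L-D)$, then $p\in\cD_k(L)$.
\end{lemma}

\begin{proof}
By induction we may assume that $D$ is one point $y$. A decomposition of $p|_{L-y}$ that avoids $y$ lifts to a decomposition of $p-c\ev_y$ for some $c\in\RR$. Its length exceeds $\frac12\deg L$, so the sum map is a submersion there. We may therefore perturb $c$ and assume $c\ne0$. Now add the term $c\ev_y$.
\end{proof}

\begin{lemma}\label{lem:local}
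Let $\deg M\ge e_0+4$, let $E$ be a real point or a conjugate pair, and let $0\ne p_0\in\langle E\rangle\subset H^0(M)^*$. The following hold for all $p$ near $p_0$.
\begin{enumerate}
\item If $E$ is a conjugate pair, then $p\in\cD_{2g}(M)$.
\item If $E$ is a real point, then $p\in\cD_{2g-1}(M)$.
\item If $E$ is a real point and $\cD_{2g-1}(M-2E)$ contains every nonzero functional, then $p\in\cD_{2g}(M)$ or $p$ is a multiple of the evaluation at a real point.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove each conclusion along a subsequence of any sequence $p_j\to p_0$. Let $\psi$ parametrize the sums $\sum_{z\in E'}\xi_z$ near $p_0$ with $E'$ near $E$, so that $\psi(0)=p_0$. Then $d\psi_0$ is an isomorphism onto $\langle2E\rangle$. Fix a complement $T$ of $\langle2E\rangle$. By the inverse function theorem,
\[
p_j=\psi(u_j)+t_j,\qquad t_j\in T,\quad u_j\to0,\quad t_j\to0 .
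\]
Write $t_j=\epsilon_jw_j$ with $0<\epsilon_j\to0$ and $w_j\to w\in T$, as follows. In cases (1) and (2), let $\epsilon_j$ tend to zero so slowly that $w=0$. In case (3) we may assume $t_j\ne0$. We then take $\epsilon_j=|t_j|$ and pass to a subsequence, so that $w\ne0$.

Choose a decomposition of $w|_{M-2E}$ that avoids $E$. In cases (1) and (2) use Lemma~\ref{lem:residue}, and in case (3) use the hypothesis. Let $v_0$ be its lift to $M$, and let $\Phi$ be the sum map near $v_0$. Then $\Phi(v_0)-w\in\langle2E\rangle$. So the map
\[
G(u,v)=d\psi_0(u)+\Phi(v)-w
\]
vanishes at some point $(u_0,v_0)$, and it is a submersion there. The maps
\[
G_j(u,v)=\frac{\psi(u_j+\epsilon_ju)-\psi(u_j)}{\epsilon_j}+\Phi(v)-w_j
\]
converge to $G$ in the $C^1$ topology near that point. For large $j$ they therefore have a zero $(u,v)$ close to it. This gives a decomposition
\[
p_j=\psi(u_j+\epsilon_ju)+\epsilon_j\Phi(v),
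\]
which contains at most one conjugate pair. With $e=\deg M$, its length in the three cases is $2+(e-2g-2)$, $1+(e-2g)$ and $1+(e-2g-1)$.
\end{proof}

\subsection{Concentration under real projections}
The first half of the next proof is the quantum de Finetti argument of \cite{CKMR,Chi}. The second half reweights the limiting measure, in the spirit of \cite{BKS}.

\begin{lemma}\label{lem:concentrate}
Let $0\ne p_j\in H^0(N_jM)^*$ with $N_j\to\infty$. After passing to a subsequence, there are products $s_j$ of $N_j-1$ split sections of $M$ with the following property. Suitable multiples of the functionals $p_j(s_j\,\cdot)\in H^0(M)^*$ converge to a nonzero element of $\langle E\rangle$, where $E$ is a real point or a conjugate pair.
\end{lemma}

\begin{proof}
Put $W=H^0(M)$. Split sections form a nonempty open set, so we can choose split $v_1,\dots,v_m$ whose squares span $\Sym^2W$. Give $W^*\otimes\CC$ the Hermitian norm $|\zeta|^2=\sum|v_i(\zeta)|^2$, and use it to identify $W$ with $W^*$.

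Write $N=N_j$. Since $C$ is projectively normal in $|M|$, the functional $p_j$ defines a nonzero symmetric tensor $\tau_j\in(W^*)^{\otimes N}$. We scale it to have norm one. For $f\in\Sym^kW$, the squared norm of the contraction of $\tau_j$ with $f$ is
\[
\mathcal N_j(f)=\sum_{i_1,\dots,i_{N-k}}p_j(fv_{i_1}\cdots v_{i_{N-k}})^2 .
\]

Let $\omega$ be the uniform probability measure on the unit sphere of $W^*\otimes\CC$, and let $c_N=\dim\Sym^NW$. By Schur's lemma, $c_N$ times the $\omega$-average of the orthogonal projection onto $\zeta^{\otimes N}$ is the symmetrization operator $\mathsf S_N$. So $d\nu_j=c_N|\langle\zeta^{\otimes N},\tau_j\rangle|^2d\omega$ is a probability measure, and
\[
\int|f|^2\,d\nu_j=\frac{c_N}{c_{N+k}}\,\big\langle\mathsf S_{N+k}(\tau_j\otimes f),\ \tau_j\otimes f\big\rangle .
\]
Expand $\mathsf S_{N+k}$ as an average over permutations. A permutation that sends the last $k$ positions into the first $N$ contributes $\mathcal N_j(f)$. The others form a fraction $O(k^2/N)$ of all permutations, and each contributes at most $|f|^2$ in absolute value. Also $c_N/c_{N+k}\to1$. Passing to a weak limit $\nu$ of the $\nu_j$, we obtain
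\begin{equation}\label{eq:definetti}
\mathcal N_j(f)\longrightarrow\int|f|^2\,d\nu\qquad\text{for all $k$ and all }f\in\Sym^kW .
\end{equation}
Taking $f$ in the ideal of $C$ shows that $\nu$ is supported on the cone over $C(\CC)$.

Fix $\zeta_0$ in the support of $\nu$, lying over $z\in C(\CC)$, and let $E$ be the reduced divisor supported on $\{z,\bar z\}$. Choose an orthonormal basis $f_1,\dots,f_n$ of $W$ whose first $l$ elements span $H^0(M-E)$. Put
\[
\varphi=\sum_{a\le l}|f_a|^2,\qquad\theta_i=|v_i(\zeta_0)|^2,\qquad h=\prod_{\theta_i>0}|v_i|^{2\theta_i}.
\]
By the weighted AM--GM inequality, $h$ attains its maximum on the sphere exactly where $|v_i|^2=\theta_i$ for all $i$. At such a point $\zeta$ we have $|f(\zeta)|^2=|f(\zeta_0)|^2$ for every $f\in W$. This is because $|f(\zeta)|^2=f(\operatorname{Re}\zeta)^2+f(\operatorname{Im}\zeta)^2$ is linear in $f^2$, and the $v_i^2$ span $\Sym^2W$. So $\varphi$ vanishes wherever $h$ is maximal.

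Let $\epsilon>0$. By compactness there are constants $h_1<h_2$ such that $h\le h_1$ where $\varphi\ge\epsilon/2$, and $h\ge h_2$ near $\zeta_0$. The product $u=\prod v_i^{\lceil t\theta_i\rceil}$ satisfies $|u|^2\le h^t$ on the sphere. Near $\zeta_0$ it satisfies $|u|^2\ge ch^t$, with $c>0$ independent of $t$. So we can fix $t$ large enough that
\[
\int\varphi\,|u|^2\,d\nu<\epsilon\int|u|^2\,d\nu .
\]
By \eqref{eq:definetti}, $\sum_{a\le l}\mathcal N_j(uf_a)<\epsilon\sum_{a\le n}\mathcal N_j(uf_a)$ for large $j$. Comparing the two sides term by term, we find a product $s$ of $N_j-1$ of the $v_i$ with
\[
\sum_{a\le l}p_j(sf_a)^2<\epsilon\sum_{a\le n}p_j(sf_a)^2 .
\]
Thus $p_j(s\,\cdot)$ is nonzero, and after normalization it lies within $\sqrt\epsilon$ of $\langle E\rangle$. Let $\epsilon\to0$ and pass to a convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxrank}]
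Fix $M$ of degree at least $e_0+4$, and consider any sequence $0\ne p_j\in H^0(L_j)^*$ with $\deg L_j\to\infty$. Choose $N_j\to\infty$ with $\deg(L_j-N_jM)\ge e_0$. Multiplication of sections of two line bundles of degree at least $2g+1$ is surjective \cite{Mum}, and split sections span $H^0(L_j-N_jM)$. So there is a split section $s_j'$ for which $p_j(s_j'\,\cdot)$ is nonzero on $H^0(N_jM)$.

Apply Lemma~\ref{lem:concentrate}. Along a subsequence we get sums of real points $D_j\sim L_j-M$ such that multiples of $p_j|_{L_j-D_j}$ converge to some $0\ne p_0\in\langle E\rangle$. By perturbing the split factors slightly, we may assume that $D_j$ is reduced.

Lemma~\ref{lem:local}(1),(2) and Lemma~\ref{lem:lift} now give $p_j\in\cD_{2g-1}(L_j)$ for infinitely many $j$. The sequence was arbitrary. Hence there is an $e_1$ such that $\cD_{2g-1}(L)$ contains every nonzero functional whenever $\deg L\ge e_1$.

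Repeat the argument with $M$ also of degree at least $e_1+2$, so that Lemma~\ref{lem:local}(3) applies. For infinitely many $j$, either $p_j\in\cD_{2g}(L_j)$, or $p_j\in\langle D_j+y_j\rangle$ for a real point $y_j$. The divisor $D_j+y_j$ is Lorentzian of degree $\deg L_j-\deg M+1$. In both cases $\lrk_C(p_j)\le\deg L_j-2g$. So there is no sequence of counterexamples of unbounded degree.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Dependence on the curve}
The degree needed in Scheiderer's theorem is not bounded in terms of the genus \cite{BKP}. The same is true of the degree needed for \eqref{eq:formula}.

\begin{example}\label{ex:oval}
Fix $a\ge7$ and put $m=2a-10$. Let $G$ be a general small real perturbation, in bidegree $(12,2)$, of
\[
(x^2+y^2+\epsilon x^2y^2-1)(1+x^2)^5,\qquad 0<\epsilon\ll1 .
\]
It defines a smooth curve $Y\subset\PP^1\times\PP^1$ of genus $11$, whose real points lie in the disc $x^2+y^2<4$. Let $U_k$ be the span of $x^i$ and $x^iy$ for $i\le k$. The system $U_a$ is complete on $Y$ and embeds it with degree $2a+12$. In particular $\alpha(Y)\ge2$.

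If $G$ is close enough to $(x^2+y^2-1)(1+x^2)^5$, then any $m+1$ or fewer real points of $Y$ impose independent conditions on $U_{a-5}$. Otherwise, a limit in the Hilbert scheme would give a subscheme of the conic $x^2+y^2=1$, of length at most $2(a-5)+1$, that fails to do so. This is impossible, since on the conic $U_{a-5}$ contains all polynomials of degree at most $a-5$.

Let $p\in U_a^*$ be the coefficient of $x^{a-2}$. For every nonzero complex $q(x)$ of degree at most $2$, the functional $p(q\,\cdot)$ is nonzero on $U_{a-2}$ and zero on $U_{a-5}$. Every divisor of degree $2$ on $Y$ lies in the zero scheme of such a binary quadric $q$, so $p\notin Y^2$. Suppose $p\in\langle Z\rangle$ with $Z$ Lorentzian. Write $Z=D+Z'$, where $\deg D=2$ and $Z'$ is a sum of distinct real points, and let $q$ vanish on $D$. Then $p(q\,\cdot)$ is a nontrivial combination of evaluations at $Z'$ that kills $U_{a-5}$. Hence $\deg Z'\ge m+2$ and
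\[
\lrk_Y(p)\ge m+4 .
\]

Now choose $x_1<\dots<x_m$ in $[-\frac12,\frac12]$, and let $y_i$ be alternately $0$ and $2$. The values $G(x_i,y_i)$ alternate in sign. By divided differences,
\[
\ell=\sum_i\Big|G(x_i,y_i)\prod_{j\ne i}(x_i-x_j)\Big|^{-1}\ev_{(x_i,y_i)}
\]
kills $G\cdot\RR[x]_{\le2a-12}$, so $\ell\in\Sigma_Y^\star$. For $c=0,2$ let $h_c=\prod_{y_i=c}(x-x_i)$. The kernel of $\ell$ contains $(y-2)h_0\RR[x]_{\le5}$ and $yh_2\RR[x]_{\le5}$. Their common zeros are the $m$ chosen points, which are not on $Y$. So $\ell\notin P_Y^\star=P_X^\star$, while $\ell\in\Sigma_Y^\star\subseteq\Sigma_X^\star$. Therefore
\[
\eta(X)\le m\le\lrk_Y(p)-4 .
\]
Thus \eqref{eq:formula} fails for some linearly normal curves of genus $11$ and arbitrarily large degree.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKP} L.~Baldi, M.~Kummer and D.~Plaumann, \emph{Totally real divisors on curves}, arXiv:2509.07544.

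\bibitem{BKS} B.~Barak, P.~K.~Kothari and D.~Steurer, \emph{Quantum entanglement, sum of squares, and the log rank conjecture}, Proceedings of STOC 2017.

\bibitem{Ble} G.~Blekherman, \emph{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. 25 (2012).

\bibitem{BCJ} G.~Blekherman, J.~Chen and J.~Jung, \emph{Sums of squares, Hankel index and almost real rank}, arXiv:2108.06635 (2021). Statements and numbering refer to the preprint.

\bibitem{BSiV} G.~Blekherman, R.~Sinn and M.~Velasco, \emph{Do sums of squares dream of free resolutions?}, SIAM J. Appl. Algebra Geom. 1 (2017).

\bibitem{BSmV} G.~Blekherman, G.~G.~Smith and M.~Velasco, \emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. 29 (2016).

\bibitem{BS} M.~Brodmann and P.~Schenzel, \emph{Arithmetic properties of projective varieties of almost minimal degree}, J. Algebraic Geom. 16 (2007).

\bibitem{Chi} G.~Chiribella, \emph{On quantum estimation, quantum cloning and finite quantum de Finetti theorems}, Lecture Notes in Comput. Sci. 6519, Springer, 2011.

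\bibitem{CKMR} M.~Christandl, R.~K\"onig, G.~Mitchison and R.~Renner, \emph{One-and-a-half quantum de Finetti theorems}, Comm. Math. Phys. 273 (2007).

\bibitem{Com} G.~Comas, \emph{A characterization of the rational normal curve}, arXiv:0709.0981.

\bibitem{EGHP} D.~Eisenbud, M.~Green, K.~Hulek and S.~Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. 141 (2005).

\bibitem{Green} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties I, II}, J. Differential Geom. 19 and 20 (1984).

\bibitem{HP} C.~Han and E.~Park, \emph{Secant rank and syzygies of projections of elliptic normal curves}, arXiv:2604.02046.

\bibitem{Mum} D.~Mumford, \emph{Varieties defined by quadratic equations}, in Questions on Algebraic Varieties, C.I.M.E., 1970.

\bibitem{Park} E.~Park, \emph{Projective curves of degree $=$ codimension $+2$}, Math. Z. 256 (2007).

\bibitem{Sch} C.~Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000).

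\end{thebibliography}

\end{document}
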